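\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\def\k{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rep}{mod}
\DeclareMathOperator{\alg}{alg}
\newcommand{\gr}{\mathrm{gr}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Bounded translation and tame representation type]{Bounded Auslander--Reiten translation for graded algebras of tame representation type}
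\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite-dimensional algebra over an algebraically closed field, and suppose that $A$ is triangular or positively graded. We prove that $A$ is tame if and only if the Auslander--Reiten translation $\tau$ changes the dimension of indecomposable modules by a bounded amount. In that case $|\dim\tau X-\dim X|\leq 4\dim A$ for every indecomposable module $X$, and for triangular $A$ each entry of the dimension vector changes by at most $4$. The bound $4\dim A$ also holds for every algebra which degenerates to a tame algebra of this kind. No classification of modules is used.
\end{abstract}

\maketitle

\section{Introduction}

Drozd \cite{Dro79} showed that a finite-dimensional algebra over an algebraically closed field is either tame or wild, where we count finite representation type as tame. Since then, much work has gone into recognizing the two types from the behaviour of the Auslander--Reiten translation $\tau$.

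The basic result is due to Crawley-Boevey \cite{CB88}: over a tame algebra, all but finitely many indecomposable modules of each dimension satisfy $\tau X\cong X$. A proof of the converse was announced by Zhang and Xu \cite{ZX05}, and a shorter proof was recently given by Chen, Chen, Wen and Xia \cite{CCWX26}. These results do not say how far $\tau$ moves the remaining modules. There can be infinitely many of them, and the standard estimate for them is only $\dim\tau X\leq(\dim A)^2\dim X$.

Much more is true in several cases where the indecomposable modules are classified. Over tame hereditary algebras \cite{DR76} and tubular algebras \cite{Rin84}, the difference $\dim\tau X-\dim X$ is bounded, because the dimension vectors are controlled by a positive semidefinite form. Over string algebras it is bounded because $\tau$ adds and deletes hooks and cohooks \cite{BR87}. This leads to the following problem: \emph{is an algebra tame precisely when $\dim\tau X-\dim X$ is bounded on its indecomposable modules?}

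Our purpose is to solve this problem for triangular algebras and for positively graded algebras. We call a $\Z$-grading $A=\bigoplus_n A_n$ \emph{separating} if $eA_0e=\k e$ for every primitive idempotent $e$ of $A_0$. Every positive grading, by which we mean a non-negative grading with $A_0$ semisimple, is separating. So is the trivial grading of a triangular algebra, that is, of an algebra whose quiver has no oriented cycles. The main result is Theorem \ref{thm:main}, which reads as follows.

\begin{theorem}\label{intro1}
Let $A$ be a finite-dimensional algebra over an algebraically closed field which has a separating grading. The following are equivalent:
\begin{itemize}
\item[(1)] $A$ is tame;
\item[(2)] $|\dim\tau X-\dim X|\leq4\dim A$ for every indecomposable $A$-module $X$;
\item[(3)] $\dim\tau X-\dim X$ is bounded above on the indecomposable $A$-modules.
\end{itemize}
\end{theorem}

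The bound in (2) is optimal up to the factor $4$; see Example \ref{ex:dihedral}. It is obtained one vertex at a time, from the following statement (Theorem \ref{thm:vertex}).

\begin{theorem}\label{intro2}
Let $A$ be a tame $\Z$-graded algebra and let $e\in A_0$ be a nonzero idempotent with $eA_0e=\k e$. Then every indecomposable $A$-module $X$, graded or not, satisfies
$$|\dim e\tau X-\dim eX|\leq4\dim eAe.$$
\end{theorem}

In particular, over a tame triangular algebra the dimension vectors of $X$ and $\tau X$ differ by at most $4$ in each entry, whatever the algebra and the module.

Many algebras are known to be tame through the theorem of Geiss \cite{Gei95} that an algebra with a tame degeneration is tame. Our bound can be transported in the same way (Theorem \ref{thm:degeneration}).

\begin{theorem}\label{intro3}
Suppose that $A$ degenerates to a tame algebra which has a separating grading. Then $|\dim\tau X-\dim X|\leq4\dim A$ for every indecomposable $A$-module $X$.
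\end{theorem}

We prove the implication $(3)\Rightarrow(1)$ of Theorem \ref{intro1} without any grading. We do not prove boundedness for tame algebras outside the scope of Theorem \ref{intro3}; this is left as Question \ref{question}.

To prove Theorem \ref{intro2}, we encode $X$ as a point of a product of Grassmannians whose orbits correspond to isomorphism classes of modules. If the inequality fails, then suitable larger Grassmannians carry too many parameters. The difficulty is that $\End(X)$ can be arbitrarily large, so it is not enough to compare the dimension of a variety with that of a group. We count pairs consisting of a point and a nilpotent endomorphism, sorted by Jordan type. This way of counting comes from the theory of quiver representations; see \cite{Kac80,KR86,Hua00,CB01}. We combine it with the regularity lemma for generic matrices \cite{IQS17,DM18}, which makes the estimate independent of $\End(X)$.

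The paper is arranged as follows. Section \ref{sec:prelim} collects facts on numbers of parameters, graded modules and nilpotent operators. The estimate for Grassmannians is proved in Section \ref{sec:subspaces} and applied to graded algebras in Section \ref{sec:graded}. Section \ref{sec:degeneration} deals with degenerations. In Section \ref{sec:wild} we treat wild algebras and complete the proof of Theorem \ref{intro1}. Section \ref{sec:examples} contains examples.

\section{Preliminaries}\label{sec:prelim}

We fix an algebraically closed field $\k$ of arbitrary characteristic. The letter $A$ denotes a finite-dimensional $\k$-algebra, and modules are finite-dimensional left modules. We write $D$ for the $\k$-dual, $\Tr$ for the transpose and $\tau=D\Tr$, so that $\tau$ is zero on projective modules. See \cite{ARS95} for these notions.

\subsection{Numbers of parameters}

The algebra $A$ is \emph{tame} if for each $d$ there are finitely many $A$-$\k[x]$-bimodules $Q$, free of rank $d$ over $\k[x]$, such that every indecomposable module of dimension $d$ is isomorphic to some $Q/Q(x-c)$ with $c\in\k$. It is \emph{wild} if there is an $A$-$\k\langle x,y\rangle$-bimodule, free of finite rank on the right, whose tensor functor preserves indecomposability and reflects isomorphism classes. If $A$ is tame, then so is $A^{\mathrm{op}}$.

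\begin{lemma}[{\cite[Theorem D]{CB88}}]\label{lem:CB}
If $A$ is tame, then for each $d$ there are only finitely many isomorphism classes of indecomposable modules $X$ with $\dim X=d$ and $\tau X\not\cong X$.
\end{lemma}

Let an algebraic group $G$ act on a variety, and let $Z$ be a nonempty $G$-stable constructible subset. Denote by $Z_{(s)}$ the union of the orbits of dimension $s$ in $Z$. The \emph{number of parameters} is
$$\mu(G,Z)=\max_s\,(\dim Z_{(s)}-s).$$
Let $\rep_A(d)$ be the variety of $A$-module structures on $\k^d$, and put $\mu_A(d)=\mu(\GL_d,\rep_A(d))$.

\begin{lemma}\label{lem:compare}
\begin{itemize}
\item[(1)] Suppose that $Z$ is a finite disjoint union of locally closed subsets, on each of which a morphism $F$ to some $\rep_A(d')$ with $d'\leq d$ is given. Suppose also that, for each module $N$, the points $z$ with $F(z)\cong N$ lie in finitely many $G$-orbits. Then $\mu(G,Z)\leq\max_{d'\leq d}\mu_A(d')$.
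\item[(2)] Let $(G_\alpha,Z_\alpha)$ be finitely many actions, and let $F_\alpha:Z_\alpha\to\rep_A(d)$ be morphisms sending each orbit into one isomorphism class. If their images together meet every isomorphism class, then $\mu_A(d)\leq\max_\alpha\mu(G_\alpha,Z_\alpha)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Given $s$ with $Z_{(s)}\neq\emptyset$, choose a locally closed subset $Z'\subseteq Z_{(s)}$ of full dimension on which $F$ is a morphism to a single $\rep_A(d')_{(s')}$. The fibres of
$$\GL_{d'}\times Z'\to\rep_A(d')_{(s')},\qquad(g,z)\mapsto g\cdot F(z),$$
have dimension at most $s+d'^2-s'$. Hence $\dim Z'-s\leq\dim\rep_A(d')_{(s')}-s'$.

(2) Let $Z'$ be the set of points of $(Z_\alpha)_{(s)}$ which are mapped to $\rep_A(d)_{(s')}$. It is $G_\alpha$-stable, so the nonempty fibres of $\GL_d\times Z'\to\rep_A(d)_{(s')}$ have dimension at least $s+d^2-s'$. The image therefore has dimension at most $\mu(G_\alpha,Z_\alpha)+s'$. Finitely many such images cover $\rep_A(d)_{(s')}$.
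\end{proof}

The next fact is well known; compare \cite{Dro79,dlP91,Gei95}.

\begin{lemma}\label{lem:growth}
If $A$ is tame, then $\mu_A(d)\leq d$ for all $d$. If $A$ is wild, then $\mu_A(d)/d$ is unbounded.
\end{lemma}
\begin{proof}
In the tame case, the modules of dimension $d$ lie in finitely many families parametrized by affine spaces of dimension at most $d$. Apply Lemma \ref{lem:compare} (2) with trivial groups. In the wild case, apply Lemma \ref{lem:compare} (1) to the action of $\GL_n$ on pairs of $n\times n$ matrices, which has at least $n^2$ parameters.
\end{proof}

In the actions on modules and on subspaces used below, $G$ is the group of units of a finite-dimensional algebra $\mathfrak g$, and the stabilizer of a point $z$ is the group of units of the subalgebra $\mathfrak g_z$ of endomorphisms of $z$. Thus $\dim\mathfrak g_z=\dim G-s$ for $z\in Z_{(s)}$, and
\begin{equation}\label{eq:pairs}
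\dim\{(t,z)\in\mathfrak g\times Z\mid t\in\mathfrak g_z\}=\dim G+\mu(G,Z).
\end{equation}

\subsection{Graded modules}

Let $A=\bigoplus_{n\in\Z}A_n$ be graded. The subscript $\gr$ refers to the category of graded modules with maps of degree zero. We use the following results of Gordon and Green \cite{GG82}. A minimal projective presentation of a graded module can be chosen in the graded category. An indecomposable graded module stays indecomposable when the grading is forgotten, and it is determined by its underlying module up to isomorphism and shift. By the Krull--Schmidt theorem we obtain:

\begin{lemma}\label{lem:finite}
Up to graded isomorphism, an $A$-module has only finitely many gradings supported in a given finite set of degrees.
\end{lemma}

The following lemma uses the familiar fact that a module which is invariant under a torus of automorphisms can be graded.

\begin{lemma}\label{lem:gradable}
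Let $A$ be tame and graded, and let $X$ be an indecomposable module with $\tau X\not\cong X$. Then $X$ admits a grading.
\end{lemma}
\begin{proof}
For $c\in\k^\times$, let $\sigma_c$ be the automorphism of $A$ which is multiplication by $c^n$ on $A_n$. Twisting by $\sigma_c$ commutes with $\tau$, so $\k^\times$ acts on the finite set of Lemma \ref{lem:CB}. The action is trivial since $\k^\times$ is divisible. Hence the algebraic group
$$H=\{(g,c)\in\GL(X)\times\k^\times\mid g(ax)=\sigma_c(a)g(x)\text{ for all }a\in A,\ x\in X\}$$
maps onto $\k^\times$, and so does a maximal torus of $H$. Thus $H$ has a cocharacter $c\mapsto(\gamma(c),c^r)$ with $r\geq1$. The weight spaces $X^{(j)}$ of $\gamma$ satisfy $A_nX^{(j)}\subseteq X^{(j+rn)}$. As $X$ is indecomposable, all weights lie in one class $j_0+r\Z$. Put $X_i=X^{(j_0+ri)}$.
\end{proof}

\subsection{Nilpotent operators}

The \emph{type} of a nilpotent operator $t$ on a space $W$ is the partition $\lambda$ of $\dim W$ given by
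$$\lambda_j=\dim\ker t^j-\dim\ker t^{j-1}\qquad(j\geq1).$$
If $t$ has type $\theta$ on a stable subspace, then $\theta_j\leq\lambda_j$ for all $j$.

\begin{lemma}\label{lem:stable}
Let $t$ have type $\lambda$ on $W$, and let $\theta$ be a partition with $\theta_j\leq\lambda_j$ for all $j$. The $t$-stable subspaces of $W$ of type $\theta$ form a nonempty constructible set of dimension $\sum_j\theta_j(\lambda_j-\theta_j)$.
\end{lemma}
\begin{proof}
Let $T$ be a $\k[t]$-module of type $\theta$. The space $\Hom_{\k[t]}(T,W)$ has dimension $\sum_j\theta_j\lambda_j$, and the injective maps form a nonempty open subset. Taking the image maps this subset onto the set in question. The fibres are copies of $\Aut_{\k[t]}(T)$, which has dimension $\sum_j\theta_j^2$.
\end{proof}

We also need a form of the regularity lemma of Ivanyos, Qiao and Subrahmanyam \cite{IQS17}. The proof below follows Derksen and Makam \cite{DM18}.

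\begin{lemma}\label{lem:regular}
Let $b_1,\dots,b_r$ be operators on a finite-dimensional space $V$, and let $m,j\geq1$. As $x_1,\dots,x_r$ range over $M_m(\k)$, the maximal rank of $(\sum_lb_l\otimes x_l)^j$ on $V\otimes\k^m$ is divisible by $m$.
\end{lemma}
\begin{proof}
The maximal rank is the rank obtained when the entries of the $x_l$ are independent indeterminates. Let $L$ be the field they generate over $\k$. By Amitsur's theorem \cite{Ami55}, the algebra generated by these generic matrices is a domain, and its central localization is a division subring $\Delta$ of $M_m(L)$. Our operator is a square matrix with entries in $\Delta$. Row and column operations over $\Delta$ bring it to the form $\operatorname{diag}(1,\dots,1,0,\dots,0)$, whose rank over $L$ is a multiple of $m$.
\end{proof}

\section{Subspaces with local stabilizer}\label{sec:subspaces}

Let $B$ be a finite-dimensional algebra and let $W_1,\dots,W_s$ be $B$-modules. For even $m$, the group $\GL_m(B)$ acts on the product of Grassmannians
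$$\mathcal G_m=\prod_{i=1}^s\Gr\left(\tfrac m2\dim W_i,\ W_i^m\right).$$

\begin{proposition}\label{prop:subspaces}
Let $U_i\subseteq W_i$ be vector subspaces such that the algebra
$$B_U=\{b\in B\mid bU_i\subseteq U_i\text{ for all }i\}$$
is local. Put $N=\sum_i|\dim W_i-2\dim U_i|$. Then for every even $m\geq2$,
$$\mu(\GL_m(B),\mathcal G_m)\geq\left(\frac N4-1\right)m^2.$$
\end{proposition}
\begin{proof}
Put $G=\GL_m(B)$, $\mathfrak g=M_m(B)$ and $\mathbf U=(U_i^m)_i$. The stabilizer of $\mathbf U$ in $G$ is $H=\GL_m(B_U)$. The space $\mathfrak n=M_m(\rad B_U)$ consists of nilpotent elements. Since $B_U$ is local,
$$\dim\mathfrak n=\dim H-m^2.$$
Let $\mathfrak n^\circ$ be the set of $t\in\mathfrak n$ all of whose powers have the maximal possible rank on each $W_i^m$ and on each $U_i^m$. It is open, dense and stable under conjugation by $H$. All its elements have the same type $\lambda^i$ on $W_i^m$ and the same type $\eta^i$ on $U_i^m$. Applying Lemma \ref{lem:regular} to a basis of $\rad B_U$, we see that
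\begin{equation}\label{eq:divisible}
m\text{ divides }\lambda^i_j\text{ and }\eta^i_j\text{ for all }i,j.
\end{equation}

The nonempty fibres of the map $(g,t)\mapsto(gtg^{-1},g\mathbf U)$ on $G\times\mathfrak n^\circ$ are copies of $H$. Its image $\mathcal X$ therefore has dimension $\dim G-m^2$. Let $\mathcal N\subseteq\mathfrak g$ be the image of $\mathcal X$ under the first projection. An element $t\in\mathcal N$ has type $\lambda^i$ on $W_i^m$, and the fibre of $\mathcal X$ over $t$ consists of tuples of $t$-stable subspaces of types $\eta^i$. Lemma \ref{lem:stable} gives
\begin{equation}\label{eq:N}
\dim\mathcal N\geq\dim G-m^2-\sum_{i,j}\eta^i_j(\lambda^i_j-\eta^i_j).
\end{equation}

Now we keep $t$ and change the subspaces. Let
$$\mathcal Y=\{(t,(U_i')_i)\in\mathfrak g\times\mathcal G_m\mid tU_i'\subseteq U_i'\text{ for all }i\}.$$
Since $m$ is even, $\lambda^i/2$ is a partition of $\frac m2\dim W_i$ by \eqref{eq:divisible}. By Lemma \ref{lem:stable}, the fibre of $\mathcal Y$ over each $t\in\mathcal N$ has dimension at least $\sum_{i,j}(\lambda^i_j)^2/4$. Together with \eqref{eq:pairs} and \eqref{eq:N}, this yields
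$$\mu(G,\mathcal G_m)=\dim\mathcal Y-\dim G\geq-m^2+\frac14\sum_{i,j}(\lambda^i_j-2\eta^i_j)^2.$$
Finally, \eqref{eq:divisible} implies
$$\sum_j(\lambda^i_j-2\eta^i_j)^2\geq m\sum_j|\lambda^i_j-2\eta^i_j|\geq m^2\,|\dim W_i-2\dim U_i|.$$
Summing over $i$ completes the proof.
\end{proof}

\section{Graded algebras of tame representation type}\label{sec:graded}

In this section $A$ is $\Z$-graded, and $e\in A_0$ is a nonzero idempotent with $eA_0e=\k e$. Let $P(i)$ be the module $Ae$, graded so that $e$ has degree $i$. Then $\Hom_\gr(P(i),N)\cong eN_i$ for every graded module $N$.

Let $X$ be a graded module with graded minimal projective presentation $P_1\xrightarrow{p}P_0\to X\to0$. Put
$$v_i(X)=\dim\coker\bigl(\Hom_\gr(P_0,P(i))\to\Hom_\gr(P_1,P(i))\bigr).$$
The direct sum of these cokernels over $i\in\Z$ is $(\Tr X)e$. Hence
\begin{equation}\label{eq:v}
\sum_{i\in\Z}v_i(X)=\dim e\tau X.
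\end{equation}

Call a finite set $\Sigma\subseteq\Z$ \emph{independent} if $eA_{i-j}e=0$ for all distinct $i,j\in\Sigma$. For such a set, let $\mathcal T_\Sigma$ be the class of graded quotients of finite direct sums of the $P(i)$ with $i\in\Sigma$. If $N$ is a graded module and $U_j\subseteq eN_j$ are subspaces for $j\in\Sigma$, then the submodule $K$ generated by the $U_j$ lies in $\mathcal T_\Sigma$, and
\begin{equation}\label{eq:recover}
eK_i=\sum_{j\in\Sigma}eA_{i-j}e\,U_j=U_i\qquad(i\in\Sigma).
\end{equation}

Recall that a map $\pi:M\to X$ is \emph{right minimal} if every endomorphism $g$ of $M$ with $\pi g=\pi$ is invertible. Every map is the direct sum of a right minimal map and a zero map, and two maps to $X$ which factor through each other have isomorphic right minimal parts \cite[Section I.2]{ARS95}. This applies to graded maps as well, since the graded modules supported in a fixed finite set of degrees are the modules over a finite-dimensional algebra.

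The following construction is a version of the universal extension of Bongartz \cite{Bon81}.

\begin{lemma}\label{lem:cover}
Let $X$ be a graded module and let $\Sigma$ be independent. There is a right minimal graded epimorphism $\pi:M\to X$, with kernel $K$, such that
\begin{itemize}
\item[(1)] $K\in\mathcal T_\Sigma$ and $\dim eK_i\leq v_i(X)$ for all $i\in\Sigma$;
\item[(2)] $\Ext^1_\gr(M,N)=0$ for all $N\in\mathcal T_\Sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $Q=\bigoplus_{i\in\Sigma}P(i)^{v_i(X)}$. By \eqref{eq:recover}, $\dim eQ_i=v_i(X)$ for $i\in\Sigma$. Choose $h:P_1\to Q$ whose components represent bases of the cokernels defining the $v_i(X)$. Let $M'$ be the cokernel of $(p,h):P_1\to P_0\oplus Q$. Projection onto $P_0$ induces an epimorphism $\pi':M'\to X$, whose kernel is the image of $Q$.

By the choice of $h$, every graded map $P_1\to P(i)$ with $i\in\Sigma$ factors through $(p,h)$. As $P_1$ is projective, the same holds for every graded map $P_1\to N$ with $N\in\mathcal T_\Sigma$. So every graded map from the image of $(p,h)$ to $N$ extends to $P_0\oplus Q$. This means that $\Ext^1_\gr(M',N)=0$.

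Write $M'=M\oplus M''$, where $\pi'$ is zero on $M''$ and $\pi=\pi'|_M$ is right minimal. Then (2) holds. Moreover $\ker\pi'=K\oplus M''$, so $K$ is a quotient of $Q$. This gives (1).
\end{proof}

Keep the notation of Lemma \ref{lem:cover}, and put
$$B=\End_\gr(M),\qquad W_i=eM_i,\qquad U_i=eK_i\qquad(i\in\Sigma).$$
We use the notation of Section \ref{sec:subspaces} for these data. Note that $\GL_m(B)=\Aut_\gr(M^m)$. For $U'=(U_i')_i\in\mathcal G_m$, let $AU'$ be the submodule of $M^m$ generated by the $U'_i$, and put $E(U')=M^m/AU'$.

\begin{lemma}\label{lem:orbits}
\begin{itemize}
\item[(1)] If $X$ is indecomposable, then $B_U$ is local.
\item[(2)] If $E(U')\cong E(U'')$ as graded modules, then $U'$ and $U''$ lie in the same $\GL_m(B)$-orbit.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The $U_i$ generate $K$, so $B_U$ consists of the graded endomorphisms of $M$ which preserve $K$. Let $I$ be the kernel of the induced homomorphism $B_U\to\End_A(X)$. For $b\in I$ we have $\pi(1-b)=\pi$. Hence $1-b$ is invertible in $B$, and so also in its finite-dimensional subalgebra $B_U$. Thus $I\subseteq\rad B_U$. The algebra $B_U/I$ is a subalgebra of the local algebra $\End_A(X)$, so it is local. Therefore $B_U$ is local.

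(2) Identify both quotients with one graded module $E$, and let $\pi',\pi'':M^m\to E$ be the projections. Their kernels lie in $\mathcal T_\Sigma$. By Lemma \ref{lem:cover} (2), each of $\pi'$ and $\pi''$ factors through the other. So their right minimal parts are isomorphic, and the complementary summands of $M^m$ are isomorphic by the Krull--Schmidt theorem. Hence $\pi''g=\pi'$ for some $g\in\Aut_\gr(M^m)$. Then $g(AU')=AU''$, and \eqref{eq:recover} gives $gU_i'=U_i''$ for all $i\in\Sigma$.
\end{proof}

\begin{proposition}\label{prop:four}
Let $A$ be tame, let $X$ be an indecomposable graded module, and let $\Sigma$ be independent. Then
$$\sum_{i\in\Sigma}\bigl(\dim eX_i-v_i(X)\bigr)\leq4.$$
\end{proposition}
\begin{proof}
Partition $\mathcal G_m$ into finitely many locally closed subsets on which $\dim AU'$ is constant and the resulting quotient vector bundle is trivial. On each of them, $U'\mapsto E(U')$ is given by a morphism to some $\rep_A(d')$ with $d'\leq m\dim M$. By Lemmas \ref{lem:finite} and \ref{lem:orbits} (2), each isomorphism class of $A$-modules arises from only finitely many orbits. Lemmas \ref{lem:compare} (1) and \ref{lem:growth} now give
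$$\mu(\GL_m(B),\mathcal G_m)\leq m\dim M$$
for all even $m$. By Lemma \ref{lem:orbits} (1) we can apply Proposition \ref{prop:subspaces}. Letting $m$ tend to infinity, we find that
$$\sum_{i\in\Sigma}|\dim W_i-2\dim U_i|\leq4.$$
Since $W_i/U_i\cong eX_i$ and $\dim U_i\leq v_i(X)$, we have $\dim eX_i-v_i(X)\leq\dim W_i-2\dim U_i$. The assertion follows.
\end{proof}

\begin{theorem}\label{thm:vertex}
Let $A$ be a tame $\Z$-graded algebra and let $e\in A_0$ be a nonzero idempotent with $eA_0e=\k e$. Then every indecomposable $A$-module $X$ satisfies
$$|\dim e\tau X-\dim eX|\leq4\dim eAe.$$
\end{theorem}
\begin{proof}
Put $r=\dim eAe$. We first show that
\begin{equation}\label{eq:oneside}
\dim eX-\dim e\tau X\leq4r.
\end{equation}
This is clear if $\tau X\cong X$. Otherwise we may assume that $X$ is graded, by Lemma \ref{lem:gradable}. Choose a finite interval of $\Z$ outside which $eX_i$ and $v_i(X)$ vanish. The set
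$$S=\{|n|\mid n\neq0,\ eA_ne\neq0\}$$
has at most $r-1$ elements. Colour the integers of the interval in increasing order, giving $i$ a colour different from those already given to the $i-n$ with $n\in S$. At most $r$ colours are needed, and each colour class is independent. Adding the inequalities of Proposition \ref{prop:four} over the classes and using \eqref{eq:v}, we get \eqref{eq:oneside}.

The opposite inequality is clear if $X$ is projective. If not, $\Tr X$ is an indecomposable $A^{\mathrm{op}}$-module with translate $DX$. The algebra $A^{\mathrm{op}}$ satisfies the same hypotheses as $A$, and \eqref{eq:oneside} for $\Tr X$ says that $\dim e\tau X-\dim eX\leq4r$.
\end{proof}

\begin{corollary}\label{cor:total}
Let $A$ be tame and let $X$ be an indecomposable $A$-module.
\begin{itemize}
\item[(1)] If $A$ has a separating grading, then $|\dim\tau X-\dim X|\leq4\dim A$.
\item[(2)] If $e$ is any idempotent with $eAe=\k e$, then $|\dim e\tau X-\dim eX|\leq4$. In particular, if $A$ is triangular, then the dimension vectors of $X$ and $\tau X$ differ by at most $4$ in each entry.
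\end{itemize}
\end{corollary}
\begin{proof}
For (1), sum over a complete set of primitive orthogonal idempotents of $A_0$. For (2), use the trivial grading.
\end{proof}

\begin{corollary}\label{cor:tubes}
Let $A$ be tame with a separating grading, and let a component of its Auslander--Reiten quiver be a stable tube, of any rank. Then the dimensions of any two modules on its mouth differ by at most $4\dim A$.
\end{corollary}
\begin{proof}
Let $E$ lie on the mouth and let $j\geq1$. Since dimension is additive on almost split sequences, the tube contains a module $X$ of quasi-length $j$ with
$$\dim X=\sum_{i=0}^{j-1}\dim\tau^iE,\qquad\dim\tau X=\sum_{i=1}^{j}\dim\tau^iE.$$
Thus $\dim\tau^jE-\dim E=\dim\tau X-\dim X$, and Corollary \ref{cor:total} applies.
\end{proof}

\section{Degenerations}\label{sec:degeneration}

Let $a=\dim A$, and let $\alg(a)$ be the affine variety of unital associative algebra structures on $\k^a$. An algebra $A'$ is a \emph{degeneration} of $A$ if it lies in the closure of the $\GL_a$-orbit of $A$.

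Put $R=\k[[z]]$ and $L=\k((z))$. We use the standard curve criterion (compare \cite{GO88}). If $\Phi:V\to V'$ is a morphism of affine varieties, then a point $y$ lies in the closure of $\Phi(V)$ if and only if there is $v\in V(L)$ such that $\Phi(v)$ belongs to $V'(R)$ and reduces to $y$ modulo $z$.

\begin{proposition}\label{prop:transfer}
Let $A'$ be a tame degeneration of $A$, and let $C\geq0$. If $\dim\tau Y-\dim Y\leq C$ for all indecomposable $A'$-modules $Y$, then $\dim\tau X-\dim X\leq C$ for all indecomposable $A$-modules $X$.
\end{proposition}
\begin{proof}
Let $X$ be an indecomposable $A$-module of dimension $d$. Let $\mathcal V$ be the affine variety of triples $(\Gamma,Y,t)$, where $\Gamma\in\alg(a)$, $Y\in\rep_\Gamma(d)$ and $t\in\End_\Gamma(Y)$ is nilpotent. Changing bases in $(A,X,t)$ defines a morphism
$$\Phi:\GL_a\times\GL_d\times\rad\End_A(X)\to\mathcal V.$$
Let $\mathcal Z$ be the closure of its image, which is irreducible. Let $\mathcal Z'$ be the fibre of $\mathcal Z$ over $A'$.

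\emph{Step 1: $\mathcal Z'$ is nonempty, and $\dim\mathcal Z'\geq d^2-1$.} By the curve criterion, $A\otimes L$ contains an $R$-order $\Lambda$ with $\Lambda/z\Lambda\cong A'$. The module $\Lambda\cdot(X\otimes R)$ is a $\Lambda$-lattice in $X\otimes L$. Suitable bases of the order and the lattice, together with $t=0$, give an $R$-point of $\mathcal V$ whose reduction lies in $\mathcal Z'$.

Let $O$ be the orbit of $A$. The pairs $(Y,t)$ with $Y\cong X$ and $t\in\rad\End_A(Y)$ form a set of dimension
$$(d^2-\dim\End_A(X))+(\dim\End_A(X)-1)=d^2-1.$$
Hence $\dim\mathcal Z\geq\dim O+d^2-1$. Every nonempty fibre of $\mathcal Z\to\overline O$ therefore has dimension at least $d^2-1$.

\emph{Step 2: $\dim\tau Y\geq\dim\tau X$ for every $(A',Y,t)\in\mathcal Z'$.} By the curve criterion, there are an order $\Lambda$ in $A\otimes L$ and a $\Lambda$-lattice $\mathbf Y$ in $X\otimes L$ which reduce to $A'$ and $Y$. As $R$ is complete, projective $A'$-modules lift to $\Lambda$. As $\mathbf Y$ is free over $R$, Nakayama's lemma shows that a minimal projective presentation of $Y$ lifts to a projective presentation $\mathbf P_1\to\mathbf P_0\to\mathbf Y\to0$. Put
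$$\mathbf T=\coker\bigl(\Hom_\Lambda(\mathbf P_0,\Lambda)\to\Hom_\Lambda(\mathbf P_1,\Lambda)\bigr).$$
Then $\mathbf T/z\mathbf T\cong\Tr Y$, while $\mathbf T\otimes_RL$ is the direct sum of $(\Tr X)\otimes L$ and a projective module. Hence $\dim\Tr Y\geq\dim\Tr X$.

\emph{Step 3: for some $(A',Y,t)\in\mathcal Z'$, at most one indecomposable summand of $Y$, counted with multiplicity, is not fixed by $\tau$.} Consider the $A'$-modules of dimension $d$ with exactly $s$ indecomposable summands, at least two of which are not fixed by $\tau$. By tameness and Lemma \ref{lem:CB}, each is isomorphic to a member of one of finitely many families $F:\k^{s-2}\to\rep_{A'}(d)$, all of whose members are direct sums of $s$ nonzero modules.

In the endomorphism algebra of any module, the codimension of the set of nilpotent elements is the number of indecomposable summands. So, for fixed $h$, the triples $(g,c,t)$ with $g\in\GL_d$, $c\in\k^{s-2}$, $\dim\End F(c)=h$ and $t\in\End F(c)$ nilpotent form a set of dimension at most
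$$d^2+(s-2)+(h-s).$$
The nonempty fibres of $(g,c,t)\mapsto(g\cdot F(c),gtg^{-1})$ have dimension at least $h$. Thus the pairs $(Y,t)$ with $Y$ as above lie in a set of dimension at most $d^2-2$. There are only finitely many $s$, $F$ and $h$, so Step 1 proves the claim.

For $Y$ as in Step 3 we have $\dim\tau Y\leq d+C$. By Step 2, $\dim\tau X\leq d+C$.
\end{proof}

\begin{theorem}\label{thm:degeneration}
Suppose that $A$ degenerates to a tame algebra which has a separating grading. Then $|\dim\tau X-\dim X|\leq4\dim A$ for every indecomposable $A$-module $X$.
\end{theorem}
\begin{proof}
Corollary \ref{cor:total} and Proposition \ref{prop:transfer} give $\dim\tau X-\dim X\leq4\dim A$. If $X$ is not projective, the same inequality for the $A^{\mathrm{op}}$-module $\Tr X$ gives $\dim X-\dim\tau X\leq4\dim A$. If $X$ is projective, then $\dim X\leq\dim A$.
\end{proof}

The graded algebra associated with the radical filtration of $A$ is a positively graded degeneration of $A$. Hence we obtain:

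\begin{corollary}\label{cor:radical}
If $\bigoplus_{n\geq0}\rad^nA/\rad^{n+1}A$ is tame, then $|\dim\tau X-\dim X|\leq4\dim A$ for every indecomposable $A$-module $X$.
\end{corollary}

\section{Algebras of wild representation type}\label{sec:wild}

No grading is needed for the next two results. We put $a=\dim A$, and we regard a module over the polynomial ring $A[t]$ as an $A$-module with an endomorphism.

\begin{lemma}\label{lem:cyclic}
Let $Y$ and $N$ be finite-dimensional $A[t]$-modules, with $N$ cyclic. Then
$$\dim\Ext^1_{A[t]}(Y,N)-\dim\Hom_{A[t]}(Y,N)\leq\dim\tau Y,$$
where $\tau Y$ is formed over $A$.
\end{lemma}
\begin{proof}
Let $\partial$ be the difference of the two actions of $t$ on $\Hom_A(Y,N)$, and likewise on $\Ext_A^1(Y,N)$. The standard exact sequence $0\to A[t]\otimes_AY\to A[t]\otimes_AY\to Y\to0$ gives an exact sequence
\begin{align*}
0\to\Hom_{A[t]}(Y,N)&\to\Hom_A(Y,N)\xrightarrow{\partial}\Hom_A(Y,N)\\
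&\to\Ext^1_{A[t]}(Y,N)\to\Ext^1_A(Y,N)\xrightarrow{\partial}\Ext^1_A(Y,N).
\end{align*}
So the left-hand side in the lemma is the dimension of the kernel of $\partial$ on $\Ext^1_A(Y,N)$.

Lift the endomorphism $t$ of $Y$ to a minimal projective presentation $P_1\to P_0$. This makes $\Tr Y$ a right $A[t]$-module, and the inclusion
$$\Ext^1_A(Y,N)\subseteq\coker\bigl(\Hom_A(P_0,N)\to\Hom_A(P_1,N)\bigr)=\Tr Y\otimes_AN$$
intertwines $\partial$ with $1\otimes t-t\otimes1$. The kernel of the latter operator has the same dimension as its cokernel $\Tr Y\otimes_{A[t]}N$. Since $N$ is cyclic, this cokernel is a quotient of $\Tr Y$.
\end{proof}

\begin{proposition}\label{prop:wild}
If $A$ is wild, then $\dim\tau X-\dim X$ is not bounded above on the indecomposable $A$-modules.
\end{proposition}
\begin{proof}
Suppose that $C\geq0$ is an upper bound, and put $c=2a+C$. We show by induction that $\mu_A(d)\leq cd$ for all $d\geq0$, which contradicts Lemma \ref{lem:growth}. The case $d=0$ is clear.

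When indecomposable modules of dimension $d$ exist, let $\nu(d)$ be the number of parameters of the constructible subset of $\rep_A(d)$ which they form. By Lemma \ref{lem:compare} (2), $\mu_A(d)$ is at most the maximum of $\sum_i\nu(d_i)$ over the decompositions $d=\sum_id_i$ into such dimensions. It therefore suffices to prove $\nu(d)\leq cd$, assuming the claim in smaller dimensions.

Consider the triples $(X,t,x)$ with $X\in\rep_A(d)$ indecomposable, $t\in\End_A(X)$ and $0\neq x\in\k^d$. By \eqref{eq:pairs}, they form a set of dimension $d^2+\nu(d)+d$. For some $\ell$ with $1\leq\ell\leq d$, the triples for which $N=A[t]x$ has dimension $\ell$ form a subset of the same dimension. As $\GL_d$ is transitive on $\Gr(\ell,\k^d)$, the set $\mathcal P$ of triples for which $N$ is the standard subspace $\k^\ell$ satisfies
\begin{equation}\label{eq:P}
\dim\mathcal P=d^2+\nu(d)+d-\ell(d-\ell).
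\end{equation}
A point of $\mathcal P$ is determined by the following three pieces of data.
\begin{itemize}
\item[(i)] The $A[t]$-module structure on $N$ and the generator $x$. If $b_1,\dots,b_a$ is a basis of $A$, then the vectors $t^jb_ix$ span $N$. So these data are determined by $t|_N$ and $b_1x,\dots,b_ax$, and they vary in dimension at most $\ell^2+a\ell$.
\item[(ii)] The $A[t]$-module structure on $Y=X/N$. By \eqref{eq:pairs}, it varies in dimension at most $(d-\ell)^2+\mu_A(d-\ell)$.
\item[(iii)] The off-diagonal blocks. For fixed (i) and (ii), they belong to the space of derivations $A[t]\to\Hom_\k(Y,N)$. This space has dimension
$$\ell(d-\ell)-\dim\Hom_{A[t]}(Y,N)+\dim\Ext^1_{A[t]}(Y,N).$$
\end{itemize}
If $P_1\to P_0$ is a minimal projective presentation of $X$, then $Y$ has a presentation $P_1\oplus A^\ell\to P_0$. Hence $\dim\tau Y\leq\dim\tau X+a\ell\leq d+C+a\ell$. By Lemma \ref{lem:cyclic}, the space in (iii) has dimension at most $\ell(d-\ell)+d+C+a\ell$. Adding the three estimates and comparing with \eqref{eq:P}, we obtain
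$$\nu(d)\leq\mu_A(d-\ell)+2a\ell+C\leq c(d-\ell)+c\ell=cd.\qedhere$$
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $A$ have a separating grading. The following are equivalent:
\begin{itemize}
\item[(1)] $A$ is tame;
\item[(2)] $|\dim\tau X-\dim X|\leq4\dim A$ for every indecomposable $A$-module $X$;
\item[(3)] $\dim\tau X-\dim X$ is bounded above on the indecomposable $A$-modules.
\end{itemize}
\end{theorem}
\begin{proof}
Corollary \ref{cor:total} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. Proposition \ref{prop:wild} and Drozd's theorem \cite{Dro79} give $(3)\Rightarrow(1)$.
\end{proof}

The grading enters through \eqref{eq:recover}. Without it, one has to work with the $eAe$-submodules of $eM$ in place of all subspaces, and Lemma \ref{lem:stable} no longer applies. We have not been able to answer the following question.

\begin{question}\label{question}
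Is $\dim\tau X-\dim X$ bounded on the indecomposable modules over every tame algebra?
\end{question}

\section{Examples}\label{sec:examples}

The first example explains the constant $4$.

\begin{example}
In Proposition \ref{prop:subspaces}, take $B=\k$, $W_i=\k$ and $U_i=0$ for $1\leq i\leq s$. Then $N=s$, and $\mathcal G_m$ consists of the $s$-tuples of subspaces of dimension $m/2$ in $\k^m$. For $s=4$ these are representations of a quiver of Euclidean type $\widetilde D_4$, so the number of parameters grows at most linearly in $m$. Thus the threshold $N>4$ for quadratic growth cannot be lowered.
\end{example}

The next example shows that the bound in Theorem \ref{thm:main} must grow linearly with $\dim A$, even for non-projective modules.

\begin{example}\label{ex:dihedral}
For $n\geq1$, let
$$D_n=\k\langle x,y\rangle/(x^2,\ y^2,\ (xy)^n-(yx)^n).$$
This is a tame symmetric algebra of dimension $4n$ (see \cite{Rin75,Erd90}), and it is positively graded by word length. Its radical has dimension $4n-1$ and needs two generators. Hence $\tau\k=\Omega^2\k$ has dimension $8n-(4n-1)=4n+1$, and
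$$\dim\tau\k-\dim\k=\dim D_n.$$
\end{example}

Finally, we give an application to algebras with inhomogeneous relations.

\begin{example}
For $n\geq2$, consider the local algebra of quaternion type
$$Q_n=\k\langle x,y\rangle/\bigl(x^2-(yx)^{n-1}y,\ y^2-(xy)^{n-1}x,\ (xy)^n-(yx)^n,\ (xy)^nx,\ (yx)^ny\bigr),$$
which has dimension $4n$; see \cite[Chapter III]{Erd90}. The graded algebra associated with its radical filtration is a quotient of $D_n$ of the same dimension, so it is $D_n$. By Corollary \ref{cor:radical}, every indecomposable $Q_n$-module $X$ satisfies
$$|\dim\tau X-\dim X|\leq16n.$$
\end{example}

\end{document}
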